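\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A square root law for communication through overspread operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-varying channel with delay spread $T$ and Doppler spread $\Omega$ can be stably identified from one probing signal only if $\Delta=T\Omega\le1$. We determine, up to a constant factor, how many degrees of freedom remain for communication beyond this threshold. For the continuous-time Gaussian WSSUS channel, unknown to transmitter and receiver, the capacity pre-log per unit of time and bandwidth lies between $1/(12\sqrt\Delta)$ and $2/\sqrt\Delta$ for every $\Delta\ge1$. With $N$ inputs and $N$ outputs it is of order $\min\{N,\sqrt{N/\Delta}\}$, uniformly in $N$ and $\Delta$.
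\end{abstract}

\maketitle

\section{Introduction}

A signal of duration $D$ and bandwidth $B$ has about $DB$ degrees of freedom. This reading of the sampling theorem underlies Shannon's formula: at signal-to-noise ratio $\rho$, a known channel carries about $\log\rho$ nats per unit of time and bandwidth. For other channels, the factor in front of $\log\rho$ is called the pre-log. It is the fraction of the degrees of freedom that can be used for communication.

A time-varying channel has degrees of freedom of its own. If it delays signals by up to $T$ and spreads their frequencies over a range $\Omega$, it has $\Delta=T\Omega$ unknown parameters per unit of time and bandwidth. Kailath \cite{Kai} and Bello \cite{Bel69} concluded that it can be measured only if $\Delta\le1$, and Kozek, Pfander and Walnut \cite{KP,PW} turned this into a theorem on stable identification. Channels with $\Delta>1$ are called overspread. Hong and Pfander \cite{HP} showed that an overspread operator can still be recovered if it is applied to several probing signals. A communication link, however, meets each realization of its channel once.

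Channels are measured in order to communicate through them. The question behind the identification problem is therefore how much can be transmitted through an operator that nobody knows, and in particular through one that cannot be identified. Counting parameters suggests the pre-log $\max\{1-\Delta,0\}$. Lapidoth \cite{Lap} proved the corresponding formula for discrete-time flat fading with peak-limited inputs. Kannu and Schniter \cite{KS} obtained it for a doubly selective block model with continuously distributed inputs. The same count suggests that no number of antennas gives a pre-log above $1/(4\Delta)$, which is what Zheng and Tse \cite{ZT} found for block fading with blocks of length $1/\Delta$.

Much less is known for the continuous-time model from which these models are derived, Bello's wide-sense stationary uncorrelated scattering (WSSUS) channel \cite{Bel63}. Durisi, Morgenshtern and B\"olcskei \cite{DMB} showed that its capacity is close to that of a known channel when $\sqrt\Delta\ll\rho\ll1/\Delta$. This does not determine the pre-log. D\"orpinghaus et al.\ \cite{DKDRM} showed, for flat block fading, that passing to a discrete model can change the pre-log. To our knowledge, the literature contains neither a positive lower bound for the pre-log of the continuous-time WSSUS channel with $\Delta\ge1$ nor an upper bound below $1$.

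We prove that both suggestions of the parameter count are false, and we find the correct order. For a channel whose scattering function fills a rectangle of area $\Delta\ge1$, the lower and upper pre-logs satisfy
$$\frac1{12\sqrt\Delta}\le\Pi^-\le\Pi^+\le\frac2{\sqrt\Delta}$$
(Theorem~\ref{main}). So the pre-log never vanishes. With $N$ inputs and $N$ outputs, and for all $\Delta>0$,
$$\tfrac1{12}\min\big\{N,\sqrt{N/\Delta}\big\}\le\Pi_N^-\le\Pi_N^+\le4\min\big\{N,\sqrt{N/\Delta}\big\}$$
(Theorem~\ref{mimo}). So the pre-log does not saturate as antennas are added.

The lower bounds use Gaussian signals with an exponentially growing envelope. Such a signal sees a tilted scattering function, whose mass sits in one corner of the rectangle. Growing input levels were used by Koch and Lapidoth \cite{KL} to obtain double-logarithmic rates on discrete multipath channels. For the upper bounds we describe a signal by a bandlimited operator that nearly annihilates it, in the spirit of Prony's method. Both directions rest on a lower bound for the determinant of a bandlimited operator.

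Capacity is understood as mutual information per unit of time and bandwidth. Duration and bandwidth tend to infinity before $\rho$ does. We make no claim about fixed bandwidth or moderate $\rho$.

Section 2 defines the channel and collects standard facts. Section 3 contains the determinant bound. The lower bounds for the pre-log are proved in Section 4 and the upper bounds in Section 5; both sections also treat supports other than rectangles. Section 6 deals with several inputs and outputs.

\section{Preliminaries}

For $z=(t,\nu)\in\R^2$ let $\pi(z)f(s)=e^{2\pi i\nu(s-t/2)}f(s-t)$. The map $\eta\mapsto\int\eta(z)\pi(z)\,dz$ is unitary from $L^2(\R^2)$ onto the Hilbert--Schmidt operators on $L^2(\R)$, and $\eta$ is called the spreading function. We refer to \cite{Gro} for time-frequency analysis.

Let $\varphi(s)=2^{1/4}e^{-\pi s^2}$ and $\varphi_p=\pi(p)\varphi$. The transform $\V f(p)=\langle f,\varphi_p\rangle$ is an isometry into $L^2(\R^2)$. We have $|\langle\varphi_p,\varphi_q\rangle|^2=\gamma(p-q)$ with $\gamma(p)=e^{-\pi|p|^2}$. The operator with anti-Wick symbol $a$ is $K(a)=\V^*a\V$. It satisfies
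\begin{equation}\label{toep}
K(a)^*=K(\bar a),\qquad \|K(a)f\|^2\le\int|a|^2|\V f|^2 .
\end{equation}
If $a(p)=\int\eta(t,\nu)e^{2\pi i(\nu p_1-tp_2)}dt\,d\nu$, then $K(a)$ has the spreading function $\eta(z)e^{-\pi|z|^2/2}$. We call $a$ bandlimited to $E$ if $\eta$ is supported in $E$.

Let $W$ be circular complex Gaussian white noise on $\R^2$. For a compactly supported integrable $F\ge0$ put
$$H_Fx=\int F(z)^{1/2}\pi(z)x\,dW(z),\qquad \Sigma_x(F)=\int F(z)\,\pi(z)x\otimes\pi(z)x\,dz,$$
where $f\otimes f=\langle\,\cdot\,,f\rangle f$. For fixed $x$, the vector $H_Fx$ is Gaussian with covariance $\Sigma_x(F)$.

\begin{defn}
A scattering function is a compactly supported $C\ge0$ with $\int C=1$. The WSSUS channel with scattering function $C$ is
$$y=\sqrt\rho\,Hx+w,\qquad H=H_C,$$
where $w$ is standard complex white noise on $\R$ and $x,H,w$ are independent. We say that $C$ \emph{fills} a convex body $S$ if $C$ vanishes outside $S$ and is bounded away from zero on compact subsets of the interior of $S$.
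\end{defn}

\begin{defn}
Let $(D,B)$ run through a sequence with $D,B\to\infty$. A corresponding sequence of random inputs $x\in L^2(\R)$ is \emph{admissible} if $\E\|x\|^2\le DB$ and
\begin{equation}\label{leak}
\E\int_{|t|>D/2}|x|^2+\E\int_{|\xi|>B/2}|\hat x|^2=o(DB).
\end{equation}
The capacity $c(\rho)$ is the supremum of $\limsup I(x;y)/(DB)$ over admissible sequences. The pre-logs $\Pi^-$ and $\Pi^+$ are the lower and upper limits of $c(\rho)/\log\rho$ as $\rho\to\infty$.
\end{defn}

Every linear map $A$ of $\R^2$ with determinant one has a unitary (metaplectic) operator $U$ with $U\pi(z)U^*=\pi(Az)$. Replacing $x$ by $Ux$ and $y$ by $\pi(z_0)Uy$ preserves $I(x;y)$ and moves $C$ by the map $z\mapsto Az+z_0$. If $A$ is a rotation, $\varphi$ is an eigenvector of $U$.

Throughout, $L=\log\rho$. The letter $Q$ runs through the images, under a fixed $A$, of a sequence of rectangles both of whose sides tend to infinity, and $n=|Q|$. The symbol $o(n)$ refers to this sequence, with $\rho$ fixed. Constants in $O(\cdot)$ do not depend on $\rho$. The points within a fixed distance of $\partial Q$ form a set of area $o(n)$, so $\|k*1_Q-1_Q\|_1=o(n)$ for every probability density $k$.

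A sequence of random positive operators $X$ is called \emph{concentrated} if
$$\E\int_{Q^c}\langle X\varphi_p,\varphi_p\rangle\,dp=o(n).$$
Random vectors $s$ are called concentrated if $s\otimes s$ is.

\begin{lem}\label{adm}
\begin{enumerate}
\item If $x$ is admissible and $U$ is metaplectic, there is a sequence $Q$ with $DB\le n=(1+o(1))DB$ on which $\Sigma_{Ux}(F)$ is concentrated for every $F$ as above.
\item If $x$ is concentrated on $[-\frac D2,\frac D2]\times[-\frac B2,\frac B2]$, then \eqref{leak} holds.
\end{enumerate}
\end{lem}

\begin{proof}
For a unit vector $g$, the marginals of $p\mapsto|\langle x,\pi(p)g\rangle|^2$ are $\int|x(s)|^2|g(s-p_1)|^2ds$ and $\int|\hat x(\xi)|^2|\hat g(\xi-p_2)|^2d\xi$. Since $\varphi=\hat\varphi$ is even, this gives (2).

For (1), enlarge the rectangle by $\sqrt{\min(D,B)}$ on every side and let $Q$ be its image under $A$. By \eqref{leak}, the expected mass of $|\langle x,\pi(\cdot)g\rangle|^2$ outside the enlarged rectangle is $o(DB)$, uniformly for $g$ in a compact set. Now use
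$$\langle\Sigma_{Ux}(F)\varphi_{Ap},\varphi_{Ap}\rangle=\int F(z)\,|\langle x,\pi(p)U^*\varphi_{-z}\rangle|^2dz.\qedhere$$
\end{proof}

For a positive trace class operator $X$ write $\ld(X)=\log\det(I+X)$. This function is increasing and concave, with $\ld(X)\le\tr X$ and $\ld(YY^*)=\ld(Y^*Y)$. The difference $\ld(X+X')-\ld(X')$ decreases as $X'$ increases; in particular $\ld$ is subadditive. By concavity,
\begin{equation}\label{prod}
\ld(X^{1/2}X'X^{1/2})\le\ld(X+X^{1/2}X'X^{1/2})\le\ld(X)+\tr X'.
\end{equation}
If $g\ge0$ is concave with $g(0)=0$ and $(e_k)$ is an orthonormal basis, Jensen's inequality gives (see \cite{Ber})
\begin{equation}\label{ber}
\tr g(X)\le\int g(\langle X\varphi_p,\varphi_p\rangle)\,dp,\qquad \tr g(X)\le\sum_kg(\langle Xe_k,e_k\rangle).
\end{equation}
Apply this to $g(s)=\log(1+s)$, and for $c\ge1$ to $g(s)=\log\frac{1+cs}{1+s}\le\min(\log c,cs)$. For concentrated $X$ we obtain
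\begin{align}
\E\ld(X)&\le n\log(1+\E\tr X/n)+o(n),\label{size}\\
\E\ld(cX)&\le\E\ld(X)+n\log c+o(n).\label{scale}
\end{align}

Finally, let $s$ be a random vector of finite expected energy, let $Z$ be any random variable, and let $w$ be white noise independent of both. We write $J(s)=I(s;s+w)$ and $J(s|Z)=I(s;s+w|Z)$. Then
\begin{equation}\label{info}
I(Z;s+w)=J(s)-J(s|Z),\qquad J(s|Z)\le\E\ld(\Cov(s|Z)),
\end{equation}
with equality on the right if $s$ is circular Gaussian given $Z$. In particular $J(s|Z)\le J(s)$, and
\begin{equation}\label{split}
I(x;y)=J(\sqrt\rho\,Hx)-\E\ld(\rho\Sigma_x(C)).
\end{equation}

\section{Determinants of bandlimited operators}

An operator with a slowly varying symbol has singular values close to the values of the symbol. For bandwidth of order one there is no such symbolic calculus. We show that the determinant is nevertheless bounded below by samples of the symbol, to leading order in $L$.

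\begin{thm}\label{det}
Given $\varepsilon>0$ and $d\ge1$, there is $\rho_0$ such that the following holds for $\rho\ge\rho_0$. Let $a$ be a sequence of random symbols, bandlimited to $[-\frac12,\frac12]^2$, with
\begin{equation}\label{hyp}
\sup_p\E|a(p)|^2\le\rho,\qquad\int_{Q^c}\E|a|^2=o(n).
\end{equation}
Then $K=K(a)$ satisfies
$$\E\ld(K^*K)\ge d^2\sum_{k\in Q\cap d\Z^2}\E\log^+|a(k)|^2-\varepsilon nL-o(n).$$
\end{thm}

The symbol extends to an entire function on $\C^2$. For $b\in\R^2$ let $K_b=K(a(\cdot+ib))$. We show that passing to $K_b$ costs little in the determinant, and that at most complex points $a$ is locally close to an exponential. Complex translations have been used to estimate Lyapunov exponents \cite{Her} and semiclassical determinants \cite{MS}. In this section $c$ denotes absolute constants.

\begin{lem}\label{shift}
Assume \eqref{hyp} with $L\ge1$, and let $0<\theta\le\frac1{10}$. Uniformly for $|b_1|,|b_2|\le\theta L$,
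$$\E\ld(K_b^*K_b)\le\E\ld(K^*K)+c\sqrt\theta\,nL+o(n).$$
\end{lem}

\begin{proof}
View $a$ as a bounded bandlimited function with values in the Hilbert space of square integrable random variables. Then $\E|a(p+ib)|^2\le\rho e^{2\pi(|b_1|+|b_2|)}\le\rho^3$. Moreover, $a(\cdot+ib)$ is the convolution of $a$ with a Schwartz function that depends continuously on $b$. Hence $\int_{Q^c}\E|a(p+ib)|^2dp=o(n)$, and $K_b^*K_b$ is concentrated by \eqref{toep}.

Suppose first that $b_1=0$. The integral kernel of $K$ vanishes for $|s-s'|>\frac12$, and the kernel of $K_b$ is that of $K$ multiplied by $e^{2\pi b_2(s-s')}$. Put $r=\lceil\theta^{-1/2}\rceil$. Let $G$ be multiplication by $e^{2\pi b_2(s\bmod r)}$, and let $\chi$ be the indicator of $r\Z+[-1,1)$. Then
$$(1-\chi)K_b=(1-\chi)GKG^{-1}.$$
So the singular values of $(1-\chi)K_b$ are at most $e^{2\pi\theta Lr}$ times those of $K$. Subadditivity and \eqref{scale} give
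$$\E\ld(K_b^*K_b)\le\E\ld(K^*K)+4\pi\theta r\,nL+\E\ld(\chi K_bK_b^*\chi)+o(n).$$

We bound the last determinant by \eqref{ber}, with the basis $e_k(s)=1_{[k_1,k_1+1)}(s)e^{2\pi ik_2s}$, $k\in\Z^2$. Each $\chi e_k$ equals $e_k$ or $0$, and the first case occurs for $2n/r+o(n)$ points $k\in Q$. By \eqref{toep}, $\E\|K_b^*e_k\|^2\le\rho^3$ and
$$\sum_{k\notin Q}\E\|K_b^*e_k\|^2\le\int\E|a(p+ib)|^2\sum_{k\notin Q}|\langle e_k,\varphi_p\rangle|^2\,dp=o(n).$$
Here we used that the inner sum is at most $1$ and tends to $0$ as the distance from $p$ to $Q^c$ grows. Thus $\E\ld(\chi K_bK_b^*\chi)\le(2n/r)\log(1+\rho^3)+o(n)$, which proves the claim for $b_1=0$.

For general $b$, pass from $(0,b_2)$ to $(b_1,b_2)$ by the same argument on the Fourier transform side.
\end{proof}

For $\zeta=p+ib\in\C^2$ put
$$u(\zeta)=\log^+|a(\zeta)|^2,\qquad f(\zeta)=\langle\log(I+K_b^*K_b)\varphi_p,\varphi_p\rangle .$$
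Then $u$ is continuous and plurisubharmonic, $f\ge0$, and $\int f(p+ib)\,dp=\ld(K_b^*K_b)$.

\begin{lem}\label{regular}
Let $M\ge1$. Suppose that $|a(\zeta)|>1$ and that for some $\lambda\in\C^2$ with $|\lambda|\le M$,
\begin{equation}\label{reg}
|a(\zeta+v)|\le|a(\zeta)|\,|e^{\lambda\cdot v}|\,e^{M|v|^2/L},\qquad v\in\C^2 .
\end{equation}
If $L$ is large in terms of $M$, then $f(\zeta)\ge(1-c_M/L)(u(\zeta)-\log L)$, where $c_M$ depends only on $M$.
\end{lem}

\begin{proof}
The operator $K'=\pi(p)^*K_b\pi(p)$ has the symbol $a(\zeta+v)=a(\zeta)e^{\lambda\cdot v}g(v)$, where $g(0)=1$ and $|g(v)|\le e^{M|v|^2/L}$. We have
$$|g(v)-1|\le(e^M+1)L^{-1/2}|v|\,e^{M|v|^2/L}.$$
This is the Schwarz lemma for $|v|\le\sqrt L$, and is trivial otherwise.

For real $v$ put $\omega=v_1-iv_2$. The range of $\V$ consists of the square integrable functions $e^{-\pi|\omega|^2/2}\Psi(\omega)$ with $\Psi$ entire, and $\varphi$ corresponds to $\Psi=1$. Write $\bar\lambda\cdot v=\alpha\omega+\alpha'\bar\omega$ and let $\psi$ correspond to $\Psi=e^{-\alpha\omega}$. The positive powers of $\bar\omega$ are orthogonal to the entire functions, so $K(e^{\bar\lambda\cdot v})\psi=\varphi$. By \eqref{toep},
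$$\|\psi\|\le c_M,\qquad\big\|K'^*\psi/\overline{a(\zeta)}-\varphi\big\|\le c_ML^{-1/2}.$$
Let $E_0$ be the spectral projection of $K'^*K'$ for $[0,|a(\zeta)|^2/L]$. Then $\|E_0K'^*\|\le|a(\zeta)|L^{-1/2}$, so $\|E_0\varphi\|\le2c_ML^{-1/2}$. The lemma follows from $f(\zeta)\ge(1-\|E_0\varphi\|^2)\log(1+|a(\zeta)|^2/L)$.
\end{proof}

To verify \eqref{reg} we use a special case of the classical $W^{2,\epsilon}$ estimate; see \cite[Chapter 7]{CC} or \cite[Section 3]{ASS}.

\begin{thm}\label{w2e}
For every $\delta>0$ there is $M$ with the following property. Let $U$ be continuous and subharmonic on the ball $|\zeta|<4$ in $\R^4$, with $0\le U\le1$. Then for all $|\zeta|<2$ outside a set of measure $\delta$ there is a real linear form $\ell$ with
$$U(\zeta+v)\le U(\zeta)+\ell(v)+M|v|^2,\qquad|v|\le1 .$$
\end{thm}

Taking $|v|=1$ shows that $\|\ell\|\le M+1$.

\begin{proof}[Proof of Theorem~\ref{det}]
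Fix $0<\theta\le\frac1{10}$, put $Y=\theta L$, and let $\mathbb D=\{v\in\C^2:|v_1|,|v_2|\le Y\}$. For $k\in d\Z^2$ let $\Xi=\sup_\alpha(2\pi)^{-|\alpha|}|\partial^\alpha a(k)|$. Bernstein's inequality gives $\E|\partial^\alpha a(k)|^2\le\pi^{2|\alpha|}\rho$. Hence $\E\,\Xi^2\le2\rho$, and the event $\Xi>\rho$ has probability at most $2/\rho$. Since $\E u(k)^2\le\rho$, this event contributes at most $\sqrt2$ to $\E u(k)$.

Assume that $\Xi\le\rho$. Taylor's formula gives
\begin{equation}\label{crude}
u(k+v)\le2L+4\sqrt2\pi|v|,\qquad v\in\C^2 .
\end{equation}
So Theorem~\ref{w2e} applies to $u(k+L\,\cdot)/(80L)$. With $\delta=\pi^2\theta^5$, the exceptional set occupies at most a fraction $\theta$ of $k+\mathbb D$. At every other point $\zeta\in k+\mathbb D$ with $u(\zeta)>0$, inequality \eqref{reg} holds for $|v|\le L$, with $M$ depending only on $\theta$. By \eqref{crude} it also holds for $|v|>L$ once $M$ is increased. Since $u\le80L$ on $k+\mathbb D$, the sub-mean value inequality and Lemma~\ref{regular} give
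$$u(k)\le\frac1{|\mathbb D|}\int_{k+\mathbb D}u\le\frac1{|\mathbb D|}\int_{k+\mathbb D}f+80\theta L+\log L+80c_M .$$

A point $p+ib$ lies in $k+\mathbb D$ for at most $\prod_{j=1}^2\big(2(Y^2-b_j^2)^{1/2}/d+1\big)$ points $k\in d\Z^2$. We sum over $k$ and take expectations. For large $L$ this gives
$$d^2\!\!\sum_{k\in Q\cap d\Z^2}\!\!\E u(k)\le\int_{[-Y,Y]^2}\mu(b)\,\E\ld(K_b^*K_b)\,db+81\theta nL+o(n),$$
where $\mu(b)=\prod_j\big(2(Y^2-b_j^2)^{1/2}+d\big)/(\pi Y^2)$. The integral of $\mu$ is $(1+2d/(\pi Y))^2$, which tends to $1$ as $L\to\infty$. Now apply Lemma~\ref{shift} and the bound $\E\ld(K^*K)\le n\log(1+\rho)+o(n)$ from \eqref{size}. Choose first $\theta$ small and then $L$ large.
\end{proof}

\section{Signalling through overspread operators}

The operator $\Theta=K(1_Q)$ satisfies $0\le\Theta\le I$ and $\tr\Theta=n$. Moreover $\tr(\Theta-\Theta^2)=\int_{Q^c}\gamma*1_Q=o(n)$. Hence the projection $P$ onto its first $m=\lfloor n\rfloor$ eigenvectors satisfies
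\begin{equation}\label{PT}
\tr|P-\Theta|=o(n).
\end{equation}
Let $\xi$ be a circular Gaussian vector with covariance $P$. We compare the information carried by $\xi$ when the channel is known with the information that the output reveals about the channel. This is the usual route to lower bounds; see \cite{DSBS,DMB}.

We need one more inequality. Let $X$ and $Z$ be independent random operators on a common finite-dimensional domain, and let $e^{i\vartheta}Z$ have the law of $Z$ for all real $\vartheta$. Then
\begin{equation}\label{psh}
\E\ld\big((X+Z)^*(X+Z)\big)\ge\E\ld(X^*X).
\end{equation}
Indeed, by the Cauchy--Binet formula, $\ld((X+\omega Z)^*(X+\omega Z))$ is the logarithm of a sum of squared moduli of polynomials in $\omega\in\C$. It is therefore subharmonic in $\omega$.

\begin{lem}\label{white}
Let $F,F_0\ge0$ be integrable and compactly supported, with $F_0\ne0$.
\begin{enumerate}
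\item $\E\ld(\Sigma_\xi(F))\le n\int\log(1+F)+o(n)$.
\item For $\varepsilon>0$ there is $\sigma_0=\sigma_0(F_0,\varepsilon)$ such that, if $\sigma\ge\sigma_0$ and $F\ge\sigma F_0$, then
$$\E\ld(H_FPH_F^*)\ge(1-\varepsilon)\,n\log\sigma-o(n).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\Sigma_\xi(F)$ has the same nonzero eigenvalues as the Gram operator of the family $F(z)^{1/2}\pi(z)\xi$. The expectation of this Gram operator is the Gram operator of the Hilbert--Schmidt operators $F(z)^{1/2}k_z$, where $k_z=\pi(z)P$. By concavity,
$$\E\ld(\Sigma_\xi(F))\le\ld\Big(\int F(z)\,k_z\otimes k_z\,dz\Big).$$
The $k_z$ form a continuous Parseval frame for the Hilbert--Schmidt operators $X$ with $X=XP$, and $\|k_z\|^2=m$. As in \eqref{ber}, the right-hand side is at most
$$m\int\log(1+F*\kappa),\qquad\kappa(z)=|\tr\pi(z)P|^2/m .$$
The function $\kappa$ is a probability density. We have $|\tr\pi(t,\nu)\Theta|\le|\widehat{1_Q}(\nu,-t)|$, and the integral of $|\widehat{1_Q}|^2$ outside any ball about the origin is $o(n)$. With \eqref{PT}, this shows that $\kappa$ is an approximate identity. So $F*\kappa\to F$ in $L^1$, and (1) follows.

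(2) After decreasing $F_0$ we may assume that it is supported in a square of side $\frac12$. In law, $H_F$ is the sum of $\sqrt\sigma H_{F_0}$ and an independent copy of $H_{F-\sigma F_0}$. By \eqref{psh} it suffices to treat $F=\sigma F_0$. Multiplying on the left by a time-frequency shift, we may take the square to be $[-\frac14,\frac14]^2$.

Now $H_{F_0}=K(a_0)$, where $a_0$ is a stationary Gaussian field with spectral density $F_0(z)e^{\pi|z|^2}$ and variance $v>0$. Let $k$ be a Schwartz probability density bandlimited to $[-\frac14,\frac14]^2$, and put $\omega=k*1_Q$. Then
$$K(\omega a_0)-K(a_0)P=K(\omega a_0)(I-P)-K((1-\omega)a_0)P.$$
By \eqref{toep}, the expected squared Hilbert--Schmidt norm of this operator is at most
$$v\int\omega(p)^2\|(I-P)\varphi_p\|^2dp+v\int(1-\omega(p))^2\|P\varphi_p\|^2dp .$$
This is $o(n)$, since both $\omega$ and $p\mapsto\|P\varphi_p\|^2$ differ from $1_Q$ by $o(n)$ in $L^1$. We also have
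$$|\ld(X^*X)-\ld(Z^*Z)|\le\|X-Z\|_{HS}(\|X\|_{HS}+\|Z\|_{HS}).$$
So, at a cost of $o(n)$, we may replace $H_FP$ by $K(a)$ with $a=\sqrt\sigma\,\omega a_0$.

This symbol satisfies \eqref{hyp} with $\sigma v$ in place of $\rho$. At all but $o(n)$ points of $Q\cap\Z^2$ we have $\omega\ge\frac12$, and there $\E\log^+|a|^2\ge\log(\sigma v/4)-1$. Theorem~\ref{det} with $d=1$ gives (2).
\end{proof}

For the input $x=\xi$, Lemma~\ref{white} yields $\Pi^-\ge1-|\{C>0\}|$. This is the parameter count, and it is void for overspread channels. We now give $\xi$ an envelope.

\begin{thm}\label{ramp}
Let $C$ be a scattering function. Let $\ell$ be a nonconstant affine function on $\R^2$ whose minimum on the essential support $\supp C$ is $0$, and let $\ell\le\beta$ on $\supp C$. Put $A(t)=|\{z:C(z)>0,\ \ell(z)\le t\}|$. Then for $0<\alpha<1$ and $0<\tau\le\beta$,
$$\Pi^-\ge\frac{1-\alpha}\beta\Big(\alpha\tau-\int_0^\tau A(t)\,dt\Big).$$
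\end{thm}

\begin{proof}
The bound does not change when $\ell,\beta,\tau$ are multiplied by the same positive number. After a rotation and a translation we may therefore assume $\ell(t,\nu)=t$. Let $Q$ be the image of $[-\frac D2,\frac D2]\times[-\frac B2,\frac B2]$ under this rotation.

Put $\lambda=\beta/(1-\alpha)$. For an offset $s_0$, to be chosen below, let $r(s)\in[0,\lambda)$ be the remainder of $s-s_0$ modulo $\lambda$. The input is
$$x=g\xi,\qquad g(s)=\rho^{\,r(s)/(2\lambda)-1/2}\le1 .$$
Clearly $\E\|x\|^2\le n=DB$. By \eqref{PT},
$$\E\int_{Q^c}|\V x|^2\le\int_Q\int_{Q^c}|\langle g\varphi_p,\varphi_q\rangle|^2dq\,dp+o(n).$$
The double integral is $o(n)$ because, $g$ being periodic, the vectors $\pi(p)^*g\varphi_p=g(\cdot+p_1)\varphi$ form a compact subset of $L^2(\R)$. By Lemma~\ref{adm}(2), the input is admissible in the original coordinates.

Let $\chi$ be the indicator of $\{s:r(s)\ge\beta\}$, a periodic set of density $\alpha$. On this set $r(s-t)=r(s)-t$ for all $t\in[0,\beta]$. Therefore
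$$\chi\sqrt\rho\,Hx=\chi\,\rho^{(r-\tau)/(2\lambda)}H_F\xi,\qquad F(t,\nu)=\rho^{(\tau-t)/\lambda}C(t,\nu).$$
The receiver multiplies $y$ by $\chi\rho^{-(r-\tau)/(2\lambda)}\le1$ and adds independent noise to make the total noise standard white noise $w'$. The result is $\chi H_F\xi+w'$. By data processing and \eqref{info},
\begin{align}
I(x;y)&\ge J(\chi H_F\xi\,|\,H_F)-J(\chi H_F\xi\,|\,\xi)\notag\\
&\ge\E\ld(\chi H_FPH_F^*\chi)-\E\ld(\Sigma_\xi(F)).\label{two}
\end{align}

For positive $X$, Jensen's inequality in an eigenbasis of $\chi X\chi$ gives $\ld(\chi X\chi)\ge\tr(\chi\log(I+X))$. The average of $\chi$ over $s_0$ is the constant $\alpha$. So for some $s_0$ the first term in \eqref{two} is at least $\alpha\,\E\ld(H_FPH_F^*)$. For $0<\varepsilon<\tau$, the function $F_0=C\,1_{\{t\le\varepsilon\}}$ is nonzero, and $F\ge\rho^{(\tau-\varepsilon)/\lambda}F_0$. For large $\rho$, Lemma~\ref{white}(2) bounds the first term from below by
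$$\alpha(1-\varepsilon)\frac{\tau-\varepsilon}\lambda\,nL-o(n).$$

For the second term we use Lemma~\ref{white}(1) and
$$\int\log(1+F)\le\int C+\frac L\lambda\int_{\{C>0\}}(\tau-t)_+\,dt\,d\nu=1+\frac L\lambda\int_0^\tau A(t)\,dt .$$
Divide by $nL$, and let $n\to\infty$, $\rho\to\infty$ and $\varepsilon\to0$ in this order.
\end{proof}

\begin{cor}\label{lower}
\begin{enumerate}
\item If $\supp C$ lies in a rectangle of area $\Delta$ and contains one of its corners, then $\Pi^-\ge\frac1{12}\min\{1,\Delta^{-1/2}\}$.
\item Every scattering function has $\Pi^->0$. If $\Delta\ge1$ and the convex hull of $\supp C$ has area at most $\Delta$, then $\Pi^-\ge\frac1{50}\Delta^{-2/3}$.
\end{enumerate}
\end{cor}

\begin{proof}
The data in Theorem~\ref{ramp} are invariant under area-preserving affine maps.

(1) We may take the rectangle to be $[0,T]\times[0,\Omega]$, with $0\in\supp C$. Enlarging it, we may assume $\Delta\ge1$. Let $\ell=t/T+\nu/\Omega$ and $\beta=2$, so that $A(t)\le\Delta t^2/2$. With $\tau=\sqrt{2\alpha/\Delta}$ we get
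$$\Pi^-\ge\tfrac{\sqrt2}3(1-\alpha)\alpha^{3/2}\Delta^{-1/2}.$$
For $\alpha=3/5$ the constant exceeds $0.087$.

(2) By John's theorem, the smallest ellipse containing $\supp C$ has area at most $4\Delta$, and its boundary meets $\supp C$. We may take it to be a disc. Keeping a point of contact, enlarge it to radius $r=2\sqrt{\Delta/\pi}$. Let $\ell$ be the signed distance from the tangent at that point, and let $\beta=2r$. Then $A(t)\le2\sqrt{2r}\,t^{3/2}$. With $\alpha=\frac12$ and $\tau=(32r)^{-1/3}$ we get $\Pi^-\ge3\tau/(40r)\ge\frac1{50}\Delta^{-2/3}$.
\end{proof}

\begin{exa}
Let $C$ be positive exactly on $[0,1]\times[0,\frac1{10}]\cup[1,2]\times[0,\Omega]$. Theorem~\ref{ramp} with $\ell=t$, $\beta=2$, $\tau=1$ and $\alpha=\frac12$ gives $\Pi^-\ge\frac1{10}$ for every $\Omega$. So large area alone, which rules out identification, does not force a small pre-log.
\end{exa}

\section{Entropy of probing signals}

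For $s=(s_1,\dots,s_j)$ and bounded measurable $E\subset\R^2$ put
$$\Sigma_s=\sum_i\Sigma_{s_i},\qquad\Phi_s(E)=\ld(\rho\,\Sigma_s(1_E)).$$
For $j=1$, this is the information that the known probe $s$ yields about the random operator $H_{1_E}$. Let $\square_j$ be the square of area $1/j$ centred at the origin, with sides parallel to the axes.

The next theorem says, for $j=1$, that a random signal cannot carry more information than it would gather as a probe at the critical area one. The case $j>1$ is used in Section 6.

\begin{thm}\label{probe}
Given $j\ge1$ and $\varepsilon,\kappa>0$, there is $\rho_0$ such that the following holds for $\rho\ge\rho_0$. Let $s_1,\dots,s_j$ be exchangeable and concentrated, with $\E\|s_i\|^2\le\kappa n$. Let $y_i=\sqrt\rho\,s_i+w_i$ with independent white noises $w_i$. Then
$$J(\sqrt\rho\,s_j\,|\,y_1,\dots,y_{j-1})\le\E\,\Phi_s(\square_j)+\varepsilon nL+o(n).$$
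\end{thm}

\begin{proof}
We draw random operators $K_1,\dots,K_j$ for which $\sum K_is_i$ is small. We then bound the information in the $K_i$, and the information left in $s_j$ once they are known.

Let $d=\sqrt j$. The functions $d^{-1}\sinc\frac{p_1-k_1}d\,\sinc\frac{p_2-k_2}d$, for $k\in Q\cap d\Z^2$, are orthonormal and bandlimited to $\square_j$. Let $V$ be their span and let $\beta(p)$ be the sum of their squares. Then $\beta\le1$ and $\int_{Q^c}\beta=o(n)$. The space $V^j$ has dimension $m=n+o(n)$, and $a=(a_1,\dots,a_j)\in V^j$ has the orthonormal coordinates $d\,a_i(k)$. Define
$$X:V^j\to L^2(\R),\qquad Xa=\sum_iK(a_i)s_i .$$
The formula for the spreading function of $K(a_i)$ shows that $XX^*\le\Sigma_s(1_{\square_j})$.

Given $s$, and independently of the noises, let $a$ be circular Gaussian with covariance
$$\Gamma=\rho\,(I+\rho X^*X)^{-1},$$
and put $K_i=K(a_i)$. Since $\Gamma\le\rho I$ and $\tr\Gamma X^*X\le m$,
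\begin{equation}\label{mom}
\E|a_i(p)|^2\le\rho\,\beta(p),\qquad\E\Big\|\sum_iK_is_i\Big\|^2\le m .
\end{equation}
In particular $a_j$ satisfies \eqref{hyp}. Let $Z=(a,y_1,\dots,y_{j-1})$. As $a$ is independent of the $y_i$ given $s$, the chain rule gives
\begin{equation}\label{chain}
J(\sqrt\rho\,s_j\,|\,y_1,\dots,y_{j-1})\le I(s;a)+J(\sqrt\rho\,s_j\,|\,Z).
\end{equation}

\emph{The first term.} Write $h$ for differential entropy. We have
$$h(a|s)=m\log(\pi e\rho)-\E\ld(\rho X^*X)\ge m\log(\pi e\rho)-\E\,\Phi_s(\square_j).$$
The function $e^{-|\omega|^2/\rho}/\max(1,|\omega|^2)$ on $\C$ has integral at most $\pi(L+2)$. By Gibbs' inequality, every complex random variable $\omega$ with $\E|\omega|^2\le\rho$ therefore satisfies
$$h(\omega)\le\E\log^+|\omega|^2+\log(\pi e(L+2)).$$
We bound $h(a)$ by the sum of the entropies of its coordinates. By exchangeability, all $a_i$ have the same law. Hence
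\begin{equation}\label{first}
I(s;a)\le\E\,\Phi_s(\square_j)+d^2\!\!\sum_{k\in Q\cap d\Z^2}\!\!\E\log^+|a_j(k)|^2-nL+O(n\log L).
\end{equation}

\emph{The second term.} Let $\Lambda=\Cov(s_j|Z)$ and $G=I+K_j^*K_j$. The vector $-\rho^{-1/2}\sum_{i<j}K_iy_i$ is well defined, since the $K_i$ are Hilbert--Schmidt, and it is a function of $Z$. It differs from $K_js_j$ by
$$\sum_iK_is_i+\rho^{-1/2}\sum_{i<j}K_iw_i,$$
whose expected squared norm is at most $2m$ by \eqref{toep} and \eqref{mom}. The conditional mean of $K_js_j$ is at least as good an estimate. Thus $\E\tr G\Lambda\le\kappa n+2m$.

Since $s_j$ is concentrated, $\E\tr\Lambda(I-\Theta)=o(n)$. By \eqref{info}, subadditivity and \eqref{prod},
\begin{align*}
J(\sqrt\rho\,s_j\,|\,Z)&\le\E\ld(\rho\Lambda^{1/2}\Theta\Lambda^{1/2})+o(n)\\
&\le\E\ld(\rho\,G^{-1/2}\Theta\,G^{-1/2})+\E\tr G\Lambda+o(n)\\
&=\E\ld(K_j^*K_j+\rho\Theta)-\E\ld(K_j^*K_j)+O(n).
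\end{align*}
The operator $K_j^*K_j+\rho\Theta$ is concentrated and has expected trace at most $\rho(m+n)$. By \eqref{size},
\begin{equation}\label{second}
J(\sqrt\rho\,s_j\,|\,Z)\le nL-\E\ld(K_j^*K_j)+O(n).
\end{equation}

Insert \eqref{first} and \eqref{second} in \eqref{chain}. The terms $nL$ cancel. By Theorem~\ref{det}, the sum over $k$ exceeds $\E\ld(K_j^*K_j)$ by at most $\frac\varepsilon2nL+o(n)$ when $\rho$ is large.
\end{proof}

\begin{rem}
For $j=1$, the unit square cannot be replaced by a set $E$ of smaller area. Indeed, $J(\sqrt\rho\,\xi)=nL+O(n)$, whereas $\E\,\Phi_\xi(E)\le|E|nL+O(n)$ by Lemma~\ref{white}(1).
\end{rem}

We apply Theorem~\ref{probe} to the noiseless output $s=Hx$ of an admissible input. It is concentrated by Lemma~\ref{adm}(1), and
$$\E\big(\Sigma_s(1_{\square_1})\,\big|\,x\big)=\Sigma_x(C*1_{\square_1}).$$
If $C$ vanishes outside $S$, then $C*1_{\square_1}\le1_{S+\square_1}$. By concavity of $\ld$, and by \eqref{info} and \eqref{size}, we get for large $\rho$
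\begin{equation}\label{out}
J(\sqrt\rho\,Hx)\le\min\{nL,\ \E\,\Phi_x(S+\square_1)\}+\varepsilon nL+o(n).
\end{equation}
If $C$ is bounded away from zero on $S_0$, then \eqref{scale} gives
\begin{equation}\label{in}
\E\ld(\rho\Sigma_x(C))\ge\E\,\Phi_x(S_0)-O(n).
\end{equation}
In view of \eqref{split}, it remains to compare $\Phi_x(S+\square_1)$ with $\Phi_x(S_0)$.

The set function $\Phi_x$ is increasing. It is translation invariant, because translating $E$ conjugates $\Sigma_x(1_E)$ by a unitary operator. By the properties of $\ld$, it is also submodular:
\begin{equation}\label{sub}
\Phi_x(E\cup E'')-\Phi_x(E)\le\Phi_x(E'\cup E'')-\Phi_x(E'),\qquad E'\subset E .
\end{equation}

\begin{thm}\label{main}
If $C$ fills a rectangle of area $\Delta$, then
$$\frac1{12}\min\Big\{1,\frac1{\sqrt\Delta}\Big\}\le\Pi^-\le\Pi^+\le1-\frac\Delta{(1+\sqrt\Delta)^2}\le\frac2{1+\sqrt\Delta}.$$
\end{thm}

\begin{proof}
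The lower bound is Corollary~\ref{lower}(1). For the upper bound, change coordinates so that the rectangle is $S=[0,\sqrt\Delta]^2$. Let $S_0$ be a smaller concentric square.

For an interval $I$, the function $t\mapsto\Phi_x([0,t]\times I)$ is continuous and vanishes at $0$. By \eqref{sub} and translation invariance it is midpoint concave, hence concave. So $\Phi_x([0,t]\times I)/t$ is nonincreasing. The same holds in the second variable, and therefore
\begin{equation}\label{ratio}
\Phi_x(S_0)\ge\vartheta\,\Phi_x(S+\square_1),\qquad\vartheta=|S_0|/|S+\square_1| .
\end{equation}
Combining \eqref{split}, \eqref{out}, \eqref{in} and \eqref{ratio}, we find
$$I(x;y)\le(1-\vartheta+\varepsilon)\,nL+O(n).$$
Thus $\Pi^+\le1-\vartheta$. Let $S_0$ increase to $S$.
\end{proof}

The order of the upper bound holds for all convex supports.

\begin{thm}\label{convex}
There is an absolute constant $c$ such that, if $C$ fills a convex body $S$ of area $\Delta\ge1$, then
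$$\tfrac1{50}\Delta^{-2/3}\le\Pi^-\le\Pi^+\le c\,\Delta^{-1/2}.$$
\end{thm}

\begin{proof}
The lower bound is Corollary~\ref{lower}(2). By John's theorem we may assume that $S$ lies between the discs of radii $r$ and $2r$ about the origin, so $\Delta\le4\pi r^2$. Since $\Pi^+\le1$, we may assume $r\ge4$. Let $S_0$ be a slightly smaller dilate of $S$. Then $S_0$ contains the disc of radius $r/2$, and $S+\square_1\subset(1+1/r)S_0$.

Split $(1+1/r)S_0$ into an absolutely bounded number of sets $E$ of diameter at most $r/4$. Fix one of them and a point $z_0\in E$. For $z\in E$ and $2/r\le t\le1$,
$$z-tz_0=(1-t)z+t(z-z_0)\in\big((1-t)(1+1/r)+t/2\big)S_0\subset S_0 .$$
Put $v=2z_0/r$, $q=\lfloor r/2\rfloor$ and $E_k=\bigcup_{i=1}^k(E-iv)$. Then $E_k\subset S_0$ for $0\le k\le q$, and $E_k\cup E=E_{k+1}+v$. By \eqref{sub},
$$\Phi_x(S_0\cup E)-\Phi_x(S_0)\le\Phi_x(E_{k+1})-\Phi_x(E_k),\qquad0\le k<q .$$
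Averaging over $k$ bounds the left-hand side by $\Phi_x(S_0)/q$. Summing over the sets $E$ and using \eqref{sub} again, we get $\Phi_x(S+\square_1)\le(1+c/r)\Phi_x(S_0)$. This takes the place of \eqref{ratio} in the preceding proof.
\end{proof}

\begin{rem}
For the dilates of a fixed convex polygon, Theorem~\ref{ramp} applied at a vertex shows that $\Delta^{-1/2}$ is again the exact order. We have not determined the exponent for ellipses, nor the best constant for rectangles.
\end{rem}

\section{Multi-channel signalling}

Consider the channel with $N$ inputs and $N$ outputs
$$y_j=\sqrt\rho\,s_j+w_j,\qquad s_j=\sum_{i=1}^NH_{ji}x_i,\qquad j=1,\dots,N .$$
The $H_{ji}$ are independent copies of $H_C$, and the $w_j$ are independent white noises. The inputs $x_i$ are admissible and may depend on each other. The pre-logs $\Pi_N^\pm$ are defined as before.

If $C$ fills a rectangle of area $\Delta$, the threshold for identification is $N\Delta=1$ \cite{Pf}. Beyond it, the pre-log keeps growing with $N$, at the rate $\sqrt N$.

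\begin{thm}\label{mimo}
If $C$ fills a rectangle of area $\Delta$, then for every $N\ge1$,
$$\frac1{12}\min\Big\{N,\sqrt{\frac N\Delta}\Big\}\le\Pi_N^-\le\Pi_N^+\le\sum_{j=1}^N\frac{1+2\sqrt{j\Delta}}{(1+\sqrt{j\Delta})^2}\le\min\Big\{N,4\sqrt{\frac N\Delta}\Big\}.$$
\end{thm}

\begin{proof}
For the lower bound, repeat the proof of Theorem~\ref{ramp} with the inputs $x_i=g\xi_i$, where the $\xi_i$ are independent copies of $\xi$. Every receiver acts as before. In \eqref{two}, $H_F$ becomes an $N\times N$ matrix of independent copies of $H_F$.

After averaging over the offset $s_0$, we use \eqref{psh} to remove the off-diagonal entries of this matrix. So the lower bound for the first term in \eqref{two} is multiplied by $N$. The second term becomes $N\,\E\ld(\sum_i\Sigma_{\xi_i}(F))$, which is at most $N^2\,\E\ld(\Sigma_\xi(F))$. Hence
$$\Pi_N^-\ge N\,\frac{1-\alpha}\beta\Big(\alpha\tau-\int_0^\tau NA(t)\,dt\Big).$$
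With $\ell$ as in the proof of Corollary~\ref{lower}(1), we have $\beta=2$ and $NA(t)\le\max\{1,N\Delta\}\,t^2/2$. The computation made there gives $\Pi_N^-\ge\frac N{12}\min\{1,(N\Delta)^{-1/2}\}$.

For the upper bound, let $S$ and $S_0$ be as in the proof of Theorem~\ref{main}. Given $x=(x_1,\dots,x_N)$, the vectors $s_j$ are independent and Gaussian with the same covariance $\Sigma_x(C)$. The chain rule gives
\begin{equation}\label{sum}
I(x;y)=\sum_{j=1}^N\Big(J(\sqrt\rho\,s_j\,|\,y_1,\dots,y_{j-1})-\E\ld(\rho\Sigma_x(C))\Big).
\end{equation}
The vectors $s_1,\dots,s_j$ are exchangeable and concentrated, with $\E\|s_i\|^2\le Nn$. Moreover,
$$\E\Big(\sum_{i\le j}\Sigma_{s_i}(1_{\square_j})\,\Big|\,x\Big)\le j\,\Sigma_x(1_{S+\square_j}).$$
As in \eqref{out}, Theorem~\ref{probe} and \eqref{scale} now give, for large $\rho$,
$$J(\sqrt\rho\,s_j\,|\,y_1,\dots,y_{j-1})\le\min\{nL,\ \E\,\Phi_x(S+\square_j)\}+\varepsilon nL+o(n).$$

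Inequality \eqref{in} holds for the vector input $x$, and so does \eqref{ratio} with $\square_j$ in place of $\square_1$. So the $j$-th term of \eqref{sum} is at most
$$\big(1-|S_0|/|S+\square_j|+\varepsilon\big)nL+O(n).$$
As $S_0$ increases to $S$,
$$1-\frac{|S_0|}{|S+\square_j|}\longrightarrow\frac{1+2\sqrt{j\Delta}}{(1+\sqrt{j\Delta})^2}\le\min\Big\{1,\frac2{\sqrt{j\Delta}}\Big\}.$$
Finally, $\sum_{j\le N}j^{-1/2}\le2\sqrt N$.
\end{proof}

\end{document}
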